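\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\one}{{\boldsymbol{1}}}
\newcommand{\un}{\mathcal{U}n}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\hr}{H_{\textup{rig}}}
\newcommand{\acol}{A_{\textup{Col}}}
\newcommand{\Ocol}{\Omega_{\textup{Col}}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title{Coleman integration without the Tannakian formalism}
\author{Claude}
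\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Coleman~\cite{Col82,CdS88} integrated differential forms on a $p$-adic
curve by integrating on each residue class and using Frobenius to tie the
constants of integration together. Besser~\cite{Bes02} recast this in
terms of the unipotent fundamental group, and so obtained iterated
integrals in any dimension. He proved that the map
$g\mapsto g^{-1}\phi(g)$ on this group is an isomorphism
\cite[Theorem~3.1]{Bes02}, and deduced that two points are joined by
exactly one Frobenius invariant path \cite[Corollary~3.2]{Bes02}. With this
path he built a de Rham complex of Coleman forms, whose exactness at the
one-forms \cite[Theorem~4.15]{Bes02} is the main result of his theory.
Vologodsky~\cite{Vol03} found the invariant path independently and also
treated bad reduction. In this note we give a simpler proof of all three
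of Besser's statements.

The proofs known to us first construct an object that governs all
unipotent isocrystals at once, and then analyze Frobenius on its graded
pieces. For Besser this is the completed enveloping algebra, with its
coproduct and its description by Chiarellotto~\cite{Chi98}. One can also
use the group itself or its Lie algebra (cf.~\cite{Bes12}), the space of
all morphisms between two fiber functors~\cite{Vol03}, or the coordinate
ring of the space of paths~\cite{BL}. We need none of these objects. We
use neither Tannakian duality nor a representability theorem, and we do not
need to know in advance that some path exists. Apart from the basic
properties of isocrystals and the weights of $\hr^1$, on which all the
proofs above rely, our tools are linear algebra and the exact sequence
of $\Ext^1$.

The idea can be seen in the equations for the logarithm,
\[
  dy_0=0,\qquad dy_1=y_0\,\frac{dt}{t}\;.
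\]
The map $(y_0,y_1)\mapsto(y_0,qy_1)$ takes these equations to their
pullback under $t\mapsto t^q$. As $q\neq1$, each residue class preserved
by $t\mapsto t^q$ carries exactly one solution with $y_0=1$ and
$y_1(t^q)=qy_1(t)$. Nothing has to be continued here: the distinguished
solution is present on all these classes from the start. We call
equations of this kind \emph{augmented systems} and prove two facts about
them. Every local solution of a unipotent equation is the image of the
distinguished solution of some augmented system. If such an image vanishes
on one residue class, then it vanishes on the others. Together these facts
define continuation along Frobenius. Compatibility with products is
built in, since a tensor product of augmented systems is another one.

More precisely, we solve the single equation $h=a\circ\varphi(h)$ for a path $h$,
given a loop $a$ with coefficients in any algebra (Theorem~\ref{main}).
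Besser's first two statements are special cases. For the third
(Theorem~\ref{exact}) we use his extension of connections, but first
shrink the given isocrystal to the part generated by the given solution.
The extension is then integrable. This removes the construction of
maximal subconnections, and the proof of their coherence, in
\cite[Lemma~2.1]{Bes02}.

Several ingredients are borrowed. Singling out a solution by a Frobenius
equation goes back to Dwork and Coleman, and obtaining a fixed vector from
weights is the mechanism in \cite{Bes02,Vol03}. The universal extension in
Lemma~\ref{kill} and the induction in Proposition~\ref{exist} come from
Hadian's construction of universal unipotent objects
\cite[\S2]{Had11}; see \cite{AIK15,Laz15,KL} for versions with Frobenius.
Twisting Frobenius by a loop is a standard device, used for example in
\cite[\S1]{Kim09}. What we have not seen before is the direct definition of the
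path, in which the short Proposition~\ref{vanish} takes the place of any
universal property, and the shrinking step in the proof of exactness.

Notation: $K$ is a complete discretely valued field of characteristic $0$
whose residue field $\kappa$ is algebraic over $\F_p$. Schemes over
$\kappa$ are separated and of finite type. A model of $X/\kappa$ over a
finite subfield $\F_q\subset\kappa$ gives, by base change of its $q$-power
map, a $\kappa$-morphism $F:X\to X$, called a \emph{Frobenius
endomorphism}. Finitely many $\kappa$-points are fixed by a suitable $F$.
Two models become isomorphic over a larger finite subfield, so two
Frobenius endomorphisms have a common power which is again one.

\section{Unipotent isocrystals}

As in \cite[\S\S3--4]{Bes02}, $X$ is a smooth connected $\kappa$-scheme with a
$\kappa$-point. Let $\un(X)$ be the category of overconvergent isocrystals
on $X/K$ which are successive extensions of the trivial isocrystal $\one$.
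For $x\in X(\kappa)$ put $E_x=x^\ast E$. We usually denote a morphism and the
maps it induces on fibers by the same letter. We quote two results. The
first collects the foundations; see \cite{Ber96} and
\cite[\S\S1.2, 1.3, 2.3]{CLS99}.

\begin{proposition}\label{basic}
  \begin{enumerate}
  \item The category $\un(X)$ is $K$-linear and abelian, with
    $\End(\one)=K$. It is stable under subquotients, extensions and tensor
    products.
  \item Each $E\mapsto E_x$ is an exact faithful $K$-linear tensor functor to
    finite dimensional vector spaces. Pullback along a $\kappa$-morphism
    $u$ is an exact $K$-linear tensor functor, and $(u^\ast E)_x=E_{u(x)}$.
  \item There is an isomorphism $\Ext^1(\one,\one)\cong H:=\hr^1(X/K)$,
    compatible with pullback.
  \end{enumerate}
\end{proposition}

In particular $\one$ is simple, and for a finite dimensional vector space
$W$ the subcrystals of $W\otimes\one$ are the $W'\otimes\one$ with
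$W'\subset W$.

The second result is the arithmetic input. Finiteness is due to
Berthelot~\cite{Ber97a} and the weights over a finite field to
Chiarellotto~\cite[Part~I]{Chi98}. One passes to $\kappa$ by extension of
scalars~\cite{Ber97b}.

\begin{theorem}\label{weights}
  The space $H$ is finite dimensional. If $F$ is a Frobenius endomorphism
  coming from $\F_q$, the eigenvalues of $F^\ast$ on $H$ are $q$-Weil
  numbers of positive weight.
\end{theorem}

Given $F$, let $\Sigma\subset\overline K$ be the set of all products of one
or more of these eigenvalues, repetitions allowed. It is closed under
multiplication. All we use about weights is that
\begin{equation}\label{nonres}
  1\notin\Sigma\;.
\end{equation}

\begin{lemma}\label{generated}
  For $v\in E_x$ there is a smallest subcrystal $\gen{v}\subset E$ whose
  fiber at $x$ contains $v$. A morphism $f:E\to E'$ maps $\gen{v}$ onto
  $\gen{f(v)}$.
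\end{lemma}
\begin{proof}
Fibers commute with intersections, images and inverse images, by
exactness. So among the subcrystals whose fiber contains $v$, one of least
rank lies in all the others. The fiber of $f\gen{v}$ contains $f(v)$ and
the fiber of $f^{-1}\gen{f(v)}$ contains $v$. This gives the two inclusions.
\end{proof}

\section{Continuation along Frobenius}

Let $x,y\in X(\kappa)$ and let $L$ be a commutative $K$-algebra. A
\emph{path} from $x$ to $y$ over $L$ is a family of $L$-linear isomorphisms
\[
  h_E:E_x\otimes L\to E_y\otimes L,\qquad E\in\un(X),
\]
natural in $E$, with $h_\one=\id$ and $h_{E\otimes E'}=h_E\otimes h_{E'}$.
We write $P_{x,y}(L)$ for the set of paths. The fundamental group
$G=\pi_1^{\textup{rig,un}}(X,x)$ is by definition the group scheme with
$G(L)=P_{x,x}(L)$. If a Frobenius endomorphism $F$ fixes $x$ and $y$, then
$E$ and $F^\ast E$ have the same fibers at these points, and
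\[
  \varphi(h)_E:=h_{F^\ast E}
\]
defines an operation on paths which respects composition. On $G$ it is
denoted $\phi$.

\begin{theorem}\label{main}
  Suppose $F$ fixes $x$ and $y$. For every $a\in P_{y,y}(L)$ there is exactly
  one $h\in P_{x,y}(L)$ such that $h=a\circ\varphi(h)$.
\end{theorem}

\begin{corollary}\label{lang}
  The morphism $G\to G$, $g\mapsto g^{-1}\phi(g)$, is an isomorphism.
\end{corollary}
\begin{proof}
The equation $g^{-1}\phi(g)=a$ says that $h=g^{-1}$ satisfies
$h=a\,\phi(h)$. By the theorem with $y=x$, the morphism is bijective on
$L$-points for every $L$.
\end{proof}

\begin{corollary}\label{path}
  For $x,y\in X(\kappa)$ there is a unique $c_{x,y}\in P_{x,y}(K)$ invariant
  under a given Frobenius endomorphism fixing $x$ and $y$. It does not
  depend on this endomorphism, and $c_{y,z}\circ c_{x,y}=c_{x,z}$.
\end{corollary}
\begin{proof}
Take $L=K$ and $a=\id$. A path invariant under $F$ is invariant under the
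powers of $F$, so independence follows from uniqueness for a common power.
If $F$ fixes $x$, $y$ and $z$, then $c_{y,z}\circ c_{x,y}$ is invariant and
hence equals $c_{x,z}$.
\end{proof}

The path $c_{x,y}$ is Besser's \emph{analytic continuation along
Frobenius}. We turn to the proof of the theorem, and fix $F$, $x$, $y$, $L$
and $a$ for the rest of this section.

A \emph{system} is an object $M$ of $\un(X)$ with a morphism
$\Phi:M\to F^\ast M$. Morphisms of systems are required to commute with
$\Phi$. Since $F^\ast$ is an exact tensor functor, we can speak of
subsystems, quotients and tensor products. A finite dimensional vector space $W$ with an
endomorphism $\psi$ gives a \emph{constant} system
$(W\otimes\one,\psi\otimes\id)$. We regard $\one$ as the constant system with
$\psi=1$.

\begin{definition}
  A system is \emph{positive} if it is a successive extension of constant
  systems for which all eigenvalues of $\psi$ lie in $\Sigma$. An
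  \emph{augmented system} is a system $M$ together with an epimorphism of
  systems $\pi:M\to\one$ whose kernel is positive.
\end{definition}

Extensions and tensor products of positive systems are positive. So are
their subsystems, as one sees by intersecting with the filtration. It follows
that a tensor product of augmented systems is augmented by
$\pi\otimes\pi'$, and that a subsystem of an augmented system is augmented
as soon as $\pi$ is nonzero on it.

A system $M$ carries two operators,
\[
  \Phi_x\ \text{ on } M_x
  \qquad\text{and}\qquad
  a_M\circ\Phi_y\ \text{ on } M_y\otimes L\;.
\]
Both are compatible with morphisms and tensor products of systems. On a
constant system $a$ acts as the identity, so they are $\psi$ and
$\psi\otimes\id_L$. By~\eqref{nonres}, either operator minus the identity is
therefore bijective on a positive system. Applying this to $\Ker\pi$, we
find that an augmented system $M$ has unique vectors $e_M\in M_x$ and
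$e'_M\in M_y\otimes L$ with
\begin{equation}\label{fixed}
  \Phi_x(e_M)=e_M,\qquad a_M\Phi_y(e'_M)=e'_M,\qquad
  \pi(e_M)=1,\qquad\pi(e'_M)=1\;.
\end{equation}
By uniqueness, these vectors are preserved by morphisms of systems
commuting with $\pi$, and
\begin{equation}\label{tensor}
  e_{M\otimes N}=e_M\otimes e_N,\qquad e'_{M\otimes N}=e'_M\otimes e'_N\;.
\end{equation}

We are going to define $h$ by $h_E(f(e_M))=f(e'_M)$. Here and below
$f:M\to E$ is an arbitrary morphism in $\un(X)$; the target has no Frobenius
structure. The next proposition will show that the definition is consistent.

\begin{proposition}\label{vanish}
  Let $M$ be an augmented system and $f:M\to E$ a morphism in $\un(X)$. If
  $f(e_M)=0$, then $f(e'_M)=0$.
\end{proposition}
\begin{proof}
Let $S=\gen{e_M}$. The fiber of $F^\ast S$ at $x$ contains
$e_M=\Phi_x(e_M)$, so $\Phi(S)\subset F^\ast S$ by Lemma~\ref{generated}.
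Thus $S$ is a subsystem, and it is augmented because $\pi(e_M)=1$. Hence
$e'_M=e'_S$ lies in $S_y\otimes L$. But $f(S)=\gen{f(e_M)}=0$.
\end{proof}

It remains to produce enough augmented systems.

\begin{lemma}\label{kill}
  For every augmented system $N$ there are an augmented system $M$ and a
  morphism of systems $\rho:M\to N$, commuting with the augmentations, such
  that $\rho^\ast:\Ext^1(N,\one)\to\Ext^1(M,\one)$ is zero. Here $\Ext^1$ is
  taken in $\un(X)$.
\end{lemma}
\begin{proof}
For any system $(N,\Phi_N)$ the formula $\tau(\xi)=\Phi_N^\ast F^\ast\xi$
defines an endomorphism of $\Ext^1(N,\one)$, compatible with morphisms of
systems. For a constant system it is $\psi^\vee\otimes F^\ast$ on
$W^\vee\otimes H$. Our $N$ is a successive extension of constant systems
with eigenvalues in $\Sigma\cup\{1\}$. The exact sequence of $\Ext^1$ thus
shows that $V=\Ext^1(N,\one)$ is finite dimensional and that the eigenvalues
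of $\tau$ on $V$ lie in $\Sigma$.

Put $W=V^\vee$ and $\psi=\tau^\vee$, and view each $\xi\in V$ as a morphism
$W\otimes\one\to\one$. By additivity, a class in
$\Ext^1(N,W\otimes\one)$ amounts to the linear map $V\to V$ given by its
pushouts along the $\xi$. Let
\[
  \epsilon:\qquad 0\to W\otimes\one\to M\xrightarrow{\ \rho\ }N\to0
\]
be the extension with $\xi_\ast\epsilon=\xi$ for all $\xi\in V$. Then
\[
  \xi_\ast(\psi_\ast\epsilon)=(\xi\circ\psi)_\ast\epsilon=\tau(\xi)
  =\Phi_N^\ast F^\ast(\xi_\ast\epsilon)
  =\xi_\ast(\Phi_N^\ast F^\ast\epsilon)\;,
\]
so $\psi_\ast\epsilon=\Phi_N^\ast F^\ast\epsilon$. This equality means that
there is a morphism $\Phi:M\to F^\ast M$ inducing $\psi$ on $W\otimes\one$
and $\Phi_N$ on $N$. The constant system defined by $(W,\psi)$ is positive,
so $\pi\circ\rho$ makes $M$ an augmented system. Finally, an extension splits when
pulled back along its own projection, so
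$\rho^\ast\xi=\xi_\ast\rho^\ast\epsilon=0$.
\end{proof}

\begin{proposition}\label{exist}
  For every $E\in\un(X)$ and $v\in E_x$ there are an augmented system $M$
  and a morphism $f:M\to E$ in $\un(X)$ with $f(e_M)=v$.
\end{proposition}
\begin{proof}
We use induction on the rank. For $E=0$ take $M=\one$. Otherwise choose an
exact sequence
\[
  0\to\one\xrightarrow{\ i\ }E\to\bar E\to0\;.
\]
By induction there are an augmented system $N$ and a morphism
$\bar f:N\to\bar E$ taking $e_N$ to the image of $v$. Let $\rho:M\to N$ be as
in Lemma~\ref{kill}. The sequence splits after pullback along
$\bar f\circ\rho$, so $\bar f\circ\rho$ lifts to some $f_0:M\to E$. As
$\rho(e_M)=e_N$, we have $v-f_0(e_M)=i(t)$ with $t\in K$. Take
$f=f_0+t\,(i\circ\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $E\in\un(X)$ let $\Gamma_E\subset E_x\times(E_y\otimes L)$ be the set of
pairs
\[
  \bigl(f(e_M),\,f(e'_M)\bigr)\;,
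\]
where $M$ runs over the augmented systems and $f$ over the morphisms
$M\to E$. This is a $K$-subspace. Indeed, we may scale $f$, and
by~\eqref{tensor} the sum of the pairs given by $f:M\to E$ and $g:N\to E$ is
the pair given by
\[
  f\otimes\pi_N+\pi_M\otimes g:\ M\otimes N\to E\;.
\]
The projection $\Gamma_E\to E_x$ is injective by Proposition~\ref{vanish} and
surjective by Proposition~\ref{exist}. So $\Gamma_E$ is the graph of a
$K$-linear map, which we extend $L$-linearly to
$h_E:E_x\otimes L\to E_y\otimes L$.

Composing $f$ with a morphism $E\to E'$ shows that $h$ is natural. Taking
$M=\one$ shows that $h_\one=\id$, and taking tensor products of morphisms
shows that $h_{E\otimes E'}=h_E\otimes h_{E'}$. By the five lemma and
induction on the rank, each $h_E$ is bijective. Thus $h$ is a path.

To check the equation, let $v=f(e_M)$. The morphism
$F^\ast f\circ\Phi:M\to F^\ast E$ also takes $e_M$ to $v$, so
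$h_{F^\ast E}(v)=f(\Phi_y e'_M)$. By naturality of $a$ and
by~\eqref{fixed},
\[
  a_E\,h_{F^\ast E}(v)=f(a_M\Phi_y e'_M)=f(e'_M)=h_E(v)\;.
\]

Conversely, let $k$ be a path with $k=a\circ\varphi(k)$. For an augmented
system $M$, naturality with respect to $\Phi$ and $\pi$ gives
\[
  k_M(e_M)=a_M\,k_{F^\ast M}(\Phi_x e_M)=a_M\Phi_y\,k_M(e_M),
  \qquad \pi(k_M(e_M))=1\;.
\]
Hence $k_M(e_M)=e'_M$. Naturality with respect to $f$ now gives
$k_E(f(e_M))=f(e'_M)$, so $k=h$.
\end{proof}

\section{Coleman functions}

We now take $\kappa=\overline{\F}_p$ and recall the definitions of
\cite[\S4]{Bes02}. Let $T=(X,Y,P)$ be a rigid triple: $X$ is open in a proper
$\kappa$-scheme $Y$, which is closed in a $p$-adic formal scheme $P$ over the
integers of $K$, smooth near $X$. Write $\cO=j^\dagger\cO_{]Y[}$ and
$\Omega^i=j^\dagger\Omega^i_{]Y[}$. Objects of $\un(X)$ are realized as
locally free $\cO$-modules with integrable connection. The realization is
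exact and fully faithful, and $E_x$ is the space of horizontal sections of $E$
on the residue class of $x$ \cite{Ber96}. An $\cO$-module with integrable
connection which is an extension of two objects of $\un(X)$ is again in
$\un(X)$ \cite[Proposition~1.2.2]{CLS99}.

Let $\shF$ be a locally free $\cO$-module. Consider triples $(E,s,v)$, where
$E\in\un(X)$, the map $s:E\to\shF$ is $\cO$-linear, and $v=(v_x)$ is a family of
vectors $v_x\in E_x$, $x\in X(\kappa)$, with $c_{x,y}(v_x)=v_y$. By
Corollary~\ref{path}, any vector in one fiber extends to a unique such family.
A morphism $(E,s,v)\to(E',s',v')$ is a morphism of isocrystals $u$ with
$s'\circ u=s$ and $u(v)=v'$. A \emph{Coleman function} with values in $\shF$
is a connected component $[E,s,v]$ of this category. These form a vector
space $\acol(T,\shF)$ whose zero is $[0,0,0]$.

For $B\in\un(X)$ put $\Ocol^i(T,B)=\acol(T,B\otimes\Omega^i)$. The
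differential is
\[
  \nabla[E,s,v]=[E,Ds,v],\qquad
  (Ds)(m)=\nabla_B(s(m))-(-1)^i s\wedge\nabla_E(m)\;,
\]
where $s\wedge(m\otimes\alpha)=s(m)\wedge\alpha$. Thus $D$ is the de Rham
differential of $\mathcal{H}om(E,B)$. We have $D^2=0$, and $[E,0,v]=0$
because of the morphism $E\to0$, so we obtain a complex.

Fix $x\in X(\kappa)$ and call a triple $(E,s,v)$ \emph{cyclic} if
$E=\gen{v_x}$. This is one of the two conditions in Besser's notion of a
minimal triple.

\begin{lemma}\label{cyclic}
  Every Coleman function is represented by a cyclic triple. If $(E,s,v)$ is
  cyclic and $[E,s,v]=0$, then $s=0$.
\end{lemma}
\begin{proof}
Given a triple, put $S=\gen{v_x}$. By naturality of $c_{x,y}$ we have
$v_y\in S_y$ for all $y$, and the inclusion is a morphism
$(S,s|_S,v)\to(E,s,v)$. This proves the first claim.

A morphism $(E,s,v)\to(E',s',v')$ maps $\gen{v_x}$ onto $\gen{v'_x}$ by
Lemma~\ref{generated}. So $s$ vanishes on $\gen{v_x}$ if and only if $s'$
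vanishes on $\gen{v'_x}$. This property therefore depends only on the
connected component, and it holds for $(0,0,0)$.
\end{proof}

\begin{theorem}\label{exact}
  For every unipotent isocrystal $B$ on $T$ the sequence
  \[
    \acol(T,B)\xrightarrow{\ \nabla\ }\Ocol^1(T,B)
    \xrightarrow{\ \nabla\ }\Ocol^2(T,B)
  \]
  is exact. In particular, every closed Coleman one-form on $T$ is the
  differential of a Coleman function.
\end{theorem}
\begin{proof}
Represent a closed form by a cyclic triple $(E,\omega,v)$. Then
$[E,D\omega,v]=0$, so $D\omega=0$ by Lemma~\ref{cyclic}. Give $E'=E\oplus B$
the connection
\[
  \nabla'(m,b)=\bigl(\nabla_E m,\ \nabla_B b-\omega(m)\bigr)\;.
\]
Its curvature is $(m,b)\mapsto(0,-(D\omega)(m))$, which is zero. So $E'$ is
an object of $\un(X)$, an extension of $E$ by $B$. Let $p_E$ and $p_B$ be the
two projections; the first is horizontal. The map $E'_x\to E_x$ is onto, so we
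may lift $v_x$ and extend the lift to a family $v'$. By naturality of the paths,
$p_E(v')=v$. Moreover
\[
  (Dp_B)(m,b)=\nabla_B b-\bigl(\nabla_B b-\omega(m)\bigr)=\omega(m)\;.
\]
Hence $p_E$ is a morphism $(E',Dp_B,v')\to(E,\omega,v)$, and
$\nabla[E',p_B,v']=[E,\omega,v]$.
\end{proof}

\begin{remark}
  The same lemma shows how unique the primitive is. If $(E,s,v)$ is cyclic
  and $\nabla[E,s,v]=0$ in $\Ocol^1(T,B)$, then $s$ is horizontal, and so
  $[E,s,v]=[B,\id,s(v)]$. For $B=\one$ this is a constant.
\end{remark}

\end{document}
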